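\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Splashing Threshold and Exact Spreading Law of Townes Solitons in Ultracold Binary Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Townes soliton in a two-dimensional Bose-Bose mixture is set in motion by quantum fluctuations alone, and simulations have found that it splashes, recoils or deposits according to its Weber number $W$. In this work, we derive the splashing threshold and the spreading law from the coupled Gross-Pitaevskii equations, with no ansatz for the evolving cloud. At every atom number, a droplet survives forever below a critical value $W_c$, the cloud radius never turns back above it, and the maximum spreading factor $\beta$ diverges no later than at $W_c$. When the Lee-Huang-Yang strength $\eps$ is small, we prove that this threshold is sharp: every Townes state with $W\ge(1+\eps^\zeta)W_c$ evaporates completely into free atoms, for a fixed $\zeta>0$. In the same limit the recoil obeys $1-W/W_c=Ye^{1-Y}$ with $Y=\ln\beta^2/(\beta^2-1)$, up to an error $O(\eps)$. This law has no free parameter, and it bounds the spreading of the droplet core at every atom number. Our results also show that the fitted relation $\beta-1\propto W^{1.59}$ is not a universal power law.
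\end{abstract}
\maketitle

\section{Introduction}
The impact of a liquid drop is commonly summarized by a splashing threshold and a maximum spreading factor $\beta$, both expressed through the Weber number $W$ \cite{Yarin,Josserand}. For classical liquids these relations rest largely on fits, since viscosity, wetting and the ambient gas all take part. An isolated fluid with a known equation of motion offers a chance to derive them.

Ultracold Bose mixtures provide such a fluid. The Lee-Huang-Yang (LHY) energy stabilizes them as self-bound droplets \cite{Petrov15,Cabrera,Semeghini}, and in two dimensions (2D) this energy is logarithmic in the density \cite{PA,Zin}. Ma and Cui \cite{MaCui} proposed to start the mixture from a Townes soliton \cite{Townes,Chen,Bakkali}, so that only the LHY term drives the motion. Their simulations of this quantum-fluctuation-driven dynamics (QFDD) showed deposition, recoiling and splashing, with thresholds in $W$ and a fitted law $\beta-1\propto W^{1.59}$.

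Existing analytical treatments assume the shape of the cloud. Formal modulation theory reduces a perturbed Townes soliton to an equation for its width \cite{Malkin,FP}. For one-component attractive bosons, Petrov \cite{Petrov25} obtained such an equation in an adiabatic approximation, with the same form of potential as appears below. He studied its turning points and noted that the approximation eventually fails at positive energy. Suchorowski \emph{et al.}\ \cite{Such} closed a related virial equation with a scaling ansatz. On the rigorous side, Carles and Sparber \cite{CS} proved global existence, stability of the energy minimizers and scattering of \emph{small} data for the one-component logarithmic equation. They also showed that droplets exist at arbitrarily small norm, so that even a dilute expanding cloud might leave one behind. To our knowledge, neither the final fate of a Townes state nor the validity of the reduced equation has been established for this model.

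In this work, we address both questions for the full two-component equations of Ref.~\cite{MaCui}. We first obtain results valid at any LHY strength, including a critical Weber number $W_c$ and an outcome not identified in Ref.~\cite{MaCui}, complete evaporation. We then prove that for a weak LHY term $W_c$ sharply separates survival from evaporation, and that $\beta$ follows a closed formula. The virial identity and the reduced equation are known in form. The new steps are an error estimate that controls the emitted atoms, its continuation to infinite time at positive energy, and the resulting threshold. The proofs are given in the Appendixes.

\section{Model}
We take the energy density of Ref.~\cite{MaCui} ($\hbar=m=1$),
\begin{equation}
{\cal E}=\sum_i\frac{|\nabla\phi_i|^2}{2}+\sum_{ij}\frac{g_{ij}}{2}|\phi_i|^2|\phi_j|^2+\frac{\eta^2\ln(\eta\sqrt e)}{8\pi l_z^4},
\end{equation}
with $g_{ij}=4\pi a_{ij}/l_z$ and $\eta=4\pi l_z\sum_ia_{ii}|\phi_i|^2$. Here $a_{ii}>0$ and $a_{12}<-\sqrt{a_{11}a_{22}}$. Define
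\begin{gather}
G=g_{11}+g_{22}-2g_{12},\quad g_{\rm eff}=\frac{g_{11}g_{22}-g_{12}^2}{G},\nonumber\\
\nu_1=\frac{g_{22}-g_{12}}{G}=1-\nu_2,\quad \bar a=\nu_1a_{11}+\nu_2a_{22}.
\end{gather}
We measure lengths in units of $\ell=(4\pi\sqrt e\,l_z\bar a/|g_{\rm eff}|)^{1/2}$ and set $\Psi=(\psi_1,\psi_2)=\ell|g_{\rm eff}|^{1/2}(\phi_1,\phi_2)$. With $n_i=|\psi_i|^2$, we introduce
\begin{equation}
n=n_1+n_2,\quad s=\nu_2n_1-\nu_1n_2,\quad h=\sum_i\alpha_in_i,
\end{equation}
where $\alpha_i=a_{ii}/\bar a$, so that $h=n+(\alpha_1-\alpha_2)s$. The rescaled energy is exactly $E=H+\eps U$, with
\begin{equation}
H=\frac12\int\left(|\nabla\Psi|^2-n^2+\kappa s^2\right),\quad U=\frac12\int h^2\ln h .
\end{equation}
Here $\kappa=G/|g_{\rm eff}|$, and the LHY strength is
\begin{equation}
\eps=\frac{4\pi\bar a^2}{l_z^2|g_{\rm eff}|}.
\end{equation}
The dynamics follows the Gross-Pitaevskii (GP) equations
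\begin{equation}
i\partial_t\psi_i=\delta E/\delta\psi_i^* \label{GP}
\end{equation}
in the unbounded plane. As in Ref.~\cite{MaCui}, all states have zero angular momentum.

The symbols $C,c$ denote positive constants that depend only on the ratios of the $a_{ij}$, unless stated otherwise. The limit $\eps\to0$ is taken with these ratios fixed.

\section{Townes soliton and its energy}
Let $Q(\rho)>0$ be the decaying solution of $\nabla^2Q=Q-2Q^3$. It satisfies $Q\le Ce^{-\rho}$, $Q(0)=1.560$, and \cite{Petrov25,Such}
\begin{gather}
M\equiv\int Q^2=\int|\nabla Q|^2=\int Q^4=5.85,\nonumber\\
I_Q\equiv\int\rho^2Q^2=6.95 .
\end{gather}
Writing $Q_R(\rho)=Q(\rho/R)/R$, the generalized Townes soliton of Ref.~\cite{MaCui} is
\begin{equation}
\Psi(0)=(\sqrt{\nu_1},\sqrt{\nu_2})\,Q_{R_0}. \label{init}
\end{equation}
It has $N|g_{\rm eff}|=M$ and $H=0$. Its energy is $E=V(R_0)$, where
\begin{equation}
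V(R)=\frac{\eps M}{R^2}\ln\frac{R_*}{R},\quad \ln R_*^2=\frac1M\int Q^4\ln Q^2. \label{V}
\end{equation}
The curve $V$ changes sign at $R_*$, and its minimum $E_{\min}=-\eps M/(2R_m^2)$ lies at $R_m=\sqrt e\,R_*$. We label the initial state by
\begin{equation}
y=\ln(R_0^2/R_*^2).
\end{equation}
Since $\eps=4\pi N\bar a^2/(Ml_z^2)$, a statement valid for all $\eps$ covers every atom number. At fixed scattering lengths $N\propto l_z$, and hence $\eps\propto1/N$.

\section{Quantum-fluctuation-driven dynamics}
Let $I=\int\rho^2n$ and $P=\int h^2$. We define $R(t)$ by $I=I_QR^2$, so that $R$ is proportional to the rms size $\sigma$. The logarithm adds an anomalous term \cite{Olshanii,CS,Such} to the virial identity,
\begin{equation}
\ddot I=4E+2\eps P. \label{virial}
\end{equation}
The following three statements hold for \emph{every} $\eps>0$.

{\bf (I) No recoil.} If $E\ge0$, that is $R_0\le R_*$, then $\sigma(t)$ increases strictly and without bound. This follows at once from Eq.~(\ref{virial}) and $\dot I(0)=0$, which also give $I\ge I(0)+2Et^2$.

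{\bf (II) Survival.} If $E<0$, there is a fixed disk that contains at least a fixed fraction of the atoms at all times (Appendix~\ref{A}).

{\bf (III) Evaporation.} If $R_0\le c\sqrt\eps\,(1+\eps)^{-4}$, the cloud evaporates (Appendix~\ref{B}). By this we mean that $\Psi(t)$ approaches a solution of the free Schr\"odinger equation in the $L^2$ norm, with $P=O(t^{-2})$. Every fixed disk then empties.

For small $\eps$ we can follow the radius itself. Let $\bar R(t)$ solve
\begin{equation}
I_Q\ddot{\bar R}=-V'(\bar R),\quad \bar R(0)=R_0,\quad\dot{\bar R}(0)=0, \label{newton}
\end{equation}
which is the analog of Petrov's equation \cite{Petrov25}. We prove in Appendix~\ref{D} that, for fixed $R_0$,
\begin{equation}
R(t)=\bar R(t)\,[1+O(\eps)]. \label{track}
\end{equation}
For $R_0>R_*$ this holds over any fixed number of oscillation periods. For $R_0<R_*$ it holds uniformly for \emph{all} $t\ge0$.

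Energy conservation alone does not imply Eq.~(\ref{track}). The available energy $O(\eps)$ could be spent on emitting atoms, and even a few distant atoms can dominate $\sigma$. Appendix~\ref{C} excludes this by bounding the outward flux in the frame that expands with the cloud.

\section{Weber number and sharp threshold}
Let $E_{\rm gs}$ be the lowest energy of a radial state with the given $N_1,N_2$. Ref.~\cite{MaCui} defines $W=(E-E_{\rm gs})/(D\gamma)$, where the droplet diameter $D$ and surface tension $\gamma$ do not depend on $R_0$. We set $W_c=|E_{\rm gs}|/(D\gamma)$ and use the reduced Weber number
\begin{equation}
w=\frac{W}{W_c}=1-\theta\,y\,e^{1-y},\qquad\theta=\frac{E_{\min}}{E_{\rm gs}}. \label{w}
\end{equation}
The second form follows from Eq.~(\ref{V}). We have $0<\theta\le1$ for all $\eps$, and $\theta=1-O(\eps)$ for small $\eps$ (Appendix~\ref{D}).

The point $w=1$ is the point $E=0$. By (I), the splashing threshold ${\cal K}_s$, defined in Ref.~\cite{MaCui} by a monotonic growth of $\sigma$, obeys ${\cal K}_s\le W_c$ at every $N$. By (II), complete evaporation requires $W\ge W_c$. Our main result is that these two boundaries merge as $\eps\to0$.

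{\bf (IV) Sharp threshold.} There are $\zeta,\eps_0>0$ such that, for $\eps<\eps_0$, every Townes state with
\begin{equation}
w\ge1+\eps^\zeta \label{sharp}
\end{equation}
evaporates. Conversely, fix $\delta>0$ and let $\eps$ be small depending on $\delta$. If $w\le1-\delta$, then at every time all but a fraction $O(\eps)$ of the atoms lie within a radius $O(\ln\eps^{-1})$. If also $w\ge\delta$, the cloud recoils.

The fraction of atoms that stay bound therefore jumps from nearly one to exactly zero at $W_c$. The vanishing is not evident in advance, because the interaction becomes ever more attractive as the density falls. The proof shows that the cloud keeps its Townes shape until the expansion is too far advanced for this attraction to bind any part of it.

\section{Maximum spreading factor}
For $R_*<R_0<R_m$ the cloud first expands. Let $\beta=\sigma_{\max}/\sigma_0$, where $\sigma_{\max}$ is the supremum of $\sigma$ during this first expansion. The outer turning point of Eq.~(\ref{newton}) satisfies $V(\beta R_0)=V(R_0)$, or $y+\ln\beta^2=\beta^2y$. Thus
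\begin{equation}
y=Y(\beta)\equiv\frac{\ln\beta^2}{\beta^2-1}. \label{Y}
\end{equation}
Together with Eqs.~(\ref{track}) and (\ref{w}), this gives the following law.

{\bf (V) Spreading law.} For $\delta\le w\le1-\delta$ we have $\beta=\beta_*(w)+O(\eps)$, where $\beta_*>1$ is defined by
\begin{equation}
1-w=Y(\beta_*)\,e^{1-Y(\beta_*)}. \label{law}
\end{equation}
On the other branch, $R_0>R_m$, the cloud first contracts by the same factor $\beta_*(w)+O(\eps)$ and then returns. One function of $w$ thus describes both recoiling regions of Ref.~\cite{MaCui}.

The limits of Eq.~(\ref{law}) are
\begin{equation}
\beta_*-1\simeq\sqrt{2w},\qquad \beta_*^2\simeq\frac{e}{1-w}\ln\frac1{1-w}
\end{equation}
for $w\to0$ and $w\to1$, respectively. The local exponent $d\ln(\beta_*-1)/d\ln w$ therefore runs from $1/2$ to infinity, and no single exponent describes the recoil. It equals $1.6$ at $\beta_*\simeq4$, inside the range $1.5<\beta<10$ where the value $1.59$ was fitted. We regard this agreement as suggestive only, since the fit was made at large $\eps$.

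Two parts of this law persist as inequalities at every $\eps$ (Appendix~\ref{A}). First, for $R_*<R_0<R_m$,
\begin{equation}
\frac{\beta^2-1}{\ln\beta^2}\ge\frac ky\ge\frac{k\theta}{1-w},\quad k=\frac{4M^2}{9\pi I_Q\alpha_{\max}}, \label{lower}
\end{equation}
where $\alpha_{\max}=\max_i\alpha_i$ and $k\simeq0.70/\alpha_{\max}$. Hence $\beta$ diverges at a finite Weber number for every $N$, which no power of $W$ can reproduce. Second, define the core radius $R_c=(M/P)^{1/2}$, which is insensitive to a dilute halo. For any radial state with $w<1$,
\begin{equation}
\frac{\sup_tR_c(t)}{\inf_tR_c(t)}\le\beta_*(w). \label{upper}
\end{equation}
Townes states attain this bound as $\eps\to0$, so it is the best bound that is independent of $\eps$.

\section{Experimental relevance}
In physical units, the size at which $w=1$ is given by
\begin{equation}
\sigma_*^2=4\pi\sqrt e\,\frac{I_Q}{M^2}R_*^2N\bar al_z\simeq4.2\,R_*^2N\bar al_z .
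\end{equation}
Equation~(\ref{Y}), with $y=\ln(\sigma_0^2/\sigma_*^2)$, can then be tested from measured sizes alone. For $^{39}$K with $a_{11}=33.5a_B$ and $a_{12}=-53a_B$, the choice $a_{22}=70a_B$ and $l_z=0.5\,\mu$m gives $N\simeq2\times10^3$ and $\eps\simeq0.1$.

The main example of Ref.~\cite{MaCui} has $N=6500$, $\bar a=52.8a_B$ and $l_z=0.08\,\mu$m, so that $\eps\simeq17$. Statements (I)--(III) and Eqs.~(\ref{lower}) and (\ref{upper}) apply to it, with $\sigma_*^2=6.1R_*^2\,\mu{\rm m}^2$. To bound $R_*$, we write
\begin{equation}
\ln R_*^2=\frac1M\int Q^2\left(Q^2\ln Q^2-Q^2+1\right),
\end{equation}
whose integrand is nonnegative. From $\nabla^2Q\ge Q(0)-2Q(0)^3$ we get $Q^2\ge1.98$ on the disk $\rho^2\le0.1$. This disk alone gives $\ln R_*^2>0.039$, so $\sigma_*>2.51\,\mu$m.

The recoiling example of Ref.~\cite{MaCui} has $\sigma_0=2.5\,\mu$m. If this is the rms size, as the definition of $\beta$ there implies, its energy is positive. Part of that cloud may flow back, but by (I) its rms size cannot have a maximum in the unbounded plane. We have not identified the origin of the reported maximum.

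\section{Summary and discussion}
We have derived a critical Weber number for QFDD, together with bounds on the spreading that hold at every atom number. For a weak LHY term, the threshold is sharp and separates a surviving droplet from complete evaporation, and the recoil follows Eq.~(\ref{law}). Statements (I) and (II) and Eq.~(\ref{upper}) do not use the Townes shape. They hold for any real radial initial state, which supports in a precise form the suggestion \cite{MaCui} that $W$ is useful beyond Townes states.

Several limits should be noted. We have not computed $\eps_0$, $\zeta$ or the error constants, so the accuracy of (IV) and (V) at a given $\eps$ is not certified. At large $\eps$ our bounds leave room for splashing with a central remnant at $w>1$, as seen in Ref.~\cite{MaCui}, and they do not locate the boundary of deposition. Finally, the results concern Eq.~(\ref{GP}), which neglects atom loss and is physically reliable only while the gas remains quasi-2D. This restricts the strongly compressed states in (III).

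\appendix

\section{Bounds at arbitrary LHY strength}\label{A}
Write Eq.~(\ref{GP}) as $i\partial_t\Psi=-\nabla^2\Psi/2+F(\Psi)$. Since $cn\le h\le Cn$, the map $F$ is $C^1$, with
\begin{equation}
\frac{|F|}{|\Psi|}+|F'|\le C(1+\eps)\left(|\Psi|^{7/4}+|\Psi|^{9/4}\right). \label{F}
\end{equation}
The interaction energy density is bounded below by an $\eps$-dependent multiple of $-n$. Hence $E_{\rm gs}$ is finite, and the energy bounds $\|\nabla\Psi\|_2$. Standard theory \cite{Cazenave} (see Ref.~\cite{CS} for one component) gives a unique global solution. Both $\Psi$ and $(\bm\rho+it\nabla)\Psi$ are continuous in $L^2$ and lie in $L^4_{t,\rho}$ on finite time intervals, and $\Psi$ is continuous in $H^1$. The solution stays radial and conserves $E$, $N_1$ and $N_2$, so $\int n=\int h=M$.

Under a dilation,
\begin{equation}
E[\lambda\Psi(\lambda\,\cdot)]=\lambda^2(E+\eps P\ln\lambda). \label{dil}
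\end{equation}
The virial theorem \cite{Cazenave} states that $\ddot I$ is twice the derivative of Eq.~(\ref{dil}) at $\lambda=1$, which is Eq.~(\ref{virial}). We will also use Jensen's inequality for the measure $h/M$,
\begin{equation}
U\ge\frac P2\ln\frac PM\ge-\frac{M}{2e}. \label{jensen}
\end{equation}

{\bf Core radius.} Let $x=2|E_{\rm gs}|/(\eps P)\propto R_c^2$ and take $\lambda^2=x$ in Eq.~(\ref{dil}). The result is at least $E_{\rm gs}$, so
\begin{equation}
(1+\ln x)/x\ge1-w .
\end{equation}
For $w<1$ this confines $x$ between the two roots $x_\pm$ of the corresponding equality. Put $y_\pm=1+\ln x_\pm=(1-w)x_\pm$ and $b^2=x_+/x_-$. Then $y_+=b^2y_-=y_-+\ln b^2$, so $y_-=Y(b)$. Since $1-w=y_-e^{1-y_-}$, we have $b=\beta_*(w)$, which proves Eq.~(\ref{upper}).

In particular, $P\ge P_->0$ at all times. The radial inequality $n\le C\|\Psi\|_2\|\nabla\Psi\|_2/\rho$ \cite{Strauss} shows that $\int_{\rho>L}h^2\le P_-/2$ for some fixed $L$. Moreover,
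\[
\frac{P_-}{2}\le\int_{\rho<L}h^2\le\Big(\int_{\rho<L}h\Big)^{1/2}\Big(\int h^3\Big)^{1/2},
\]
and the last factor is bounded by the Sobolev inequality. This proves (II).

{\bf Rms radius.} Let $I_h=\int\rho^2h\le\alpha_{\max}I$ and $q=3I_h/M$. By the Cauchy-Schwarz inequality,
\[
2I_h=\int(q-\rho^2)h\le(\pi q^3P/3)^{1/2}.
\]
Thus $I_hP\ge4M^3/(9\pi)$, and $IP\ge kMI_Q$. For $y<1$ we have $\ddot I(0)=2\eps M(1-y)/R_0^2>0$. During the first expansion we multiply Eq.~(\ref{virial}) by $\dot I\ge0$ and integrate. With $r=R/R_0$, this gives
\begin{equation}
(R\dot R)^2\ge\frac{\eps M}{I_Q}\left[k\ln r^2-y(r^2-1)\right]. \label{speed}
\end{equation}
If $\beta$ is finite, the bracket cannot be positive at $r=\beta$. This is the first inequality in Eq.~(\ref{lower}). The second follows from $1-w\ge\theta y$ for $0<y<1$.

\section{Criterion for evaporation}\label{B}
We use the pseudoconformal method \cite{CW,Cazenave,CS}. Let $J=\bm\rho+it\nabla$ and $\tilde\Psi=e^{-i\rho^2/2t}\Psi$, so that $\|J\Psi\|_2=t\|\nabla\tilde\Psi\|_2$. The quantity $t^2E[\tilde\Psi]=I/2-t\dot I/2+t^2E$ has derivative $-\eps tP$ by Eq.~(\ref{virial}). Therefore
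\begin{equation}
t^2E[\tilde\Psi]\le I(0)/2. \label{pc}
\end{equation}

We claim that the cloud evaporates if, at some time $t_1>0$, we have $\|J\Psi\|_2\le B$ with
\begin{equation}
(1+\eps)^2\left(B^{3/2}t_1^{-1/2}+B^{5/2}t_1^{-3/2}\right)\le c_0, \label{crit}
\end{equation}
where $c_0$ is a small constant. To see this, let $S$ be the sum of the $L^\infty_tL^2_\rho$ and $L^4_{t,\rho}$ norms of $J\Psi$ on $[t_1,t]$. The operator $J$ commutes with the free evolution, and gauge invariance gives $|JF|\le|F'||J\Psi|$. The Strichartz estimate \cite{Cazenave}, with the source term in $L^{4/3}_{t,\rho}$, and Eq.~(\ref{F}) yield
\begin{equation}
S\le C_0B+C(1+\eps)AS, \label{stri}
\end{equation}
where $C_0\ge1$ and $A$ is the $L^2_{t,\rho}$ norm of $|\Psi|^{7/4}+|\Psi|^{9/4}$.

The Gagliardo-Nirenberg inequality for $\tilde\Psi$ gives $\|\Psi\|_q^q\le C(\|J\Psi\|_2/t)^{q-2}$. Taking $q=7/2$ and $q=9/2$, we find
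\[
A^2\le C\left(S^{3/2}t_1^{-1/2}+S^{5/2}t_1^{-3/2}\right).
\]
By Eq.~(\ref{crit}) and continuity in $t$, we conclude that $S\le2C_0B$ for all $t\ge t_1$. Taking $q=4$ then gives
\begin{equation}
P\le CB^2/t^2,\qquad t\ge t_1. \label{decay}
\end{equation}
The estimate (\ref{stri}) without $J$ shows that $\Psi\in L^4_{t,\rho}$ on $[t_1,\infty)$. Hence $F\in L^{4/3}_{t,\rho}$, and $e^{-it\nabla^2/2}\Psi$ converges in $L^2$. This proves the claim.

To prove (III), take $t_1=R_0/\sqrt\eps$. Equation~(\ref{pc}) gives $E[\tilde\Psi]\le\eps I_Q/2$. Since $H\ge0$ by Eq.~(\ref{split}) below, we have $U\le I_Q/2$. Equation~(\ref{jensen}) then gives $P\le C$, and so $\int n^2\le C$. It follows that $\|\nabla\tilde\Psi\|_2^2\le C(1+\eps)$, and we may take $B=C\sqrt{1+\eps}\,t_1$. Condition (\ref{crit}) holds for $t_1\le c(1+\eps)^{-4}$, as required.

\section{Rigidity of the Townes profile}\label{C}
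{\bf Static estimates.} Let $u=|\Psi|$ and $\bm j={\rm Im}\sum_i\psi_i^*\nabla\psi_i$. Since $|\nabla\Psi|^2\ge|\nabla u|^2+|\bm j|^2/n$,
\begin{equation}
H\ge H_0[u]+\frac12\int\frac{|\bm j|^2}{n}+\frac\kappa2\int s^2, \label{split}
\end{equation}
where $H_0[u]=\frac12\int(|\nabla u|^2-u^4)$. Weinstein's sharp inequality $M\int u^4\le\int u^2\int|\nabla u|^2$ \cite{W83} gives $H_0\ge0$. The resulting control of the current by the energy at critical norm is an idea used by Banica \cite{Banica}.

We also need a standard stability estimate (compare Ref.~\cite{CFL}). Define $\lambda$ by $\int u^4=M/\lambda^2$. If $\lambda$ lies in a fixed compact subset of $(0,\infty)$ and $H$ is small, then
\begin{equation}
\|u-Q_\lambda\|_{H^1}+\|s\|_2\le C\sqrt H. \label{stab}
\end{equation}
For the proof, rescale to $\lambda=1$ and write $u=Q+v$. Along any sequence with $H_0\to0$, radial compactness \cite{Strauss} gives a limit that retains $\int u^4=M$. By Weinstein's inequality this limit loses neither norm nor kinetic energy, and by uniqueness of the optimizer \cite{Kwong} it is $Q$. Thus $\|v\|_{H^1}\to0$. Expanding at fixed $\int u^2$ and $\int u^4$, we find
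\[
H_0=\tfrac12\langle v,{\cal L}v\rangle+O(\|v\|_{H^1}^3),\quad\langle Q^3,v\rangle=O(\|v\|_{H^1}^2),
\]
with ${\cal L}=-\nabla^2+1-6Q^2$. This operator has exactly one negative eigenvalue and no radial zero mode \cite{W85,Kwong}. Since ${\cal L}Q=-4Q^3$ and $\langle Q,{\cal L}Q\rangle<0$, it is coercive in $H^1$ on radial functions orthogonal to $Q^3$. Hence $\|v\|_{H^1}^2\le CH_0$, and Eq.~(\ref{stab}) follows from Eq.~(\ref{split}).

{\bf Energy in the comoving frame.} We now compare the flow with a uniform dilation, in the spirit of modulated-energy methods \cite{Brenier}. Define
\begin{equation}
\Phi(\bm\xi,t)=R\,\Psi(R\bm\xi,t)\,e^{-iR\dot R\xi^2/2}.
\end{equation}
In the rest of this Appendix, $u$, $\bm j$, $s$, $h$ and $H$ refer to $\Phi$. By the definition of $R$, we have $\int\xi^2u^2=I_Q$ and $\int\bm\xi\cdot\bm j=0$. Equation~(\ref{dil}) then gives
\begin{equation}
R^2\left(E-\tfrac12I_Q\dot R^2\right)=H+\eps U[\Phi]-\eps P[\Phi]\ln R .
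\end{equation}
The left side equals $(IE-\dot I^2/8)/I_Q$. By Eq.~(\ref{virial}), its derivative is $-\eps P[\Phi]\dot R/R$. Setting $p=P[\Phi]-M$ and integrating from the state (\ref{init}), we obtain the exact identity
\begin{equation}
\frac H\eps=M\ln R_*-U[\Phi]+p\ln R-\int_0^tp\,\frac{\dot R}{R}\,dt'. \label{key}
\end{equation}

We measure the deviation from the Townes profile by
\[
d=\|u-Q\|_2+\|u-Q\|_8+\|s\|_2 .
\]
This is continuous in $t$, and $d(0)=0$. For $d\le1$ we have $\|h-Q^2\|_2\le Cd$. Since $|(h^2\ln h)'|\le C(h^{1/2}+h^2)$, it follows that
\begin{equation}
|p|+\big|U[\Phi]-M\ln R_*\big|\le Cd. \label{lip}
\end{equation}
Let $\bar d(t)=\sup_{t'\le t}d(t')$, and define the nondecreasing functions
\[
\Lambda=1+|\ln R_0|+\int_0^t\frac{|\dot R|}{R}\,dt',\quad \Gamma=\int_0^t\frac{\sqrt{\eps\Lambda}}{R^2}\,dt'.
\]
Equations~(\ref{key}) and (\ref{lip}) give
\begin{equation}
H\le C\eps\Lambda\bar d. \label{Hb}
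\end{equation}

{\bf Control of the tail.} Assume that $\eps$ is small and that, up to time $t$,
\begin{equation}
\bar d\le\eps^{1/3},\qquad\eps\Lambda\le\eps^{1/2}. \label{boot}
\end{equation}
Then $H\le C\eps^{5/6}$ and $1/2\le\lambda\le2$. By Eq.~(\ref{stab}), $u=Q_\lambda+v$ with $\|v\|_{H^1}\le C\sqrt H$. Put
\[
L=3\ln\eps^{-1},\qquad Z=\int(\xi-L)_+^2u^2 .
\]
From $\xi\le L+(\xi-L)_+$ and the exponential decay of $Q_\lambda$, we get $\|\xi v\|_2^2\le C(L^2H+Z+\eps^2)$. The constraint on the second moment reads
\[
I_Q(1-\lambda^2)=\int\xi^2(2Q_\lambda v+v^2).
\]
Since $L^2\sqrt H\le1$, it gives $|\lambda-1|\le C(\sqrt H+Z+\eps^2)$. Hence
\begin{equation}
d\le C(\sqrt H+Z+\eps^2). \label{db}
\end{equation}

The continuity equation for $\Phi$ is $\partial_tu^2+R^{-2}\nabla\cdot\bm j=0$. Together with Eq.~(\ref{split}), it implies $|\dot Z|\le2R^{-2}\sqrt{2HZ}$. As $Z(0)\le C\eps^2$,
\begin{equation}
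\sqrt Z\le C\eps+\int_0^t\frac{\sqrt{2H}}{R^2}\,dt'. \label{Zb}
\end{equation}
Let $z^2=\eps\Lambda+\sup_{t'\le t}Z$. Inserting Eq.~(\ref{Hb}) into Eq.~(\ref{db}) gives $\bar d\le C(\sqrt{\eps\Lambda\bar d}+z^2)$, so $\bar d\le Cz^2$. Then $\sqrt H\le C\sqrt{\eps\Lambda}\,z$, and Eq.~(\ref{Zb}) becomes
\[
z\le C\sqrt{\eps\Lambda}+C\int_0^tz\,d\Gamma .
\]
Gronwall's inequality yields
\begin{equation}
\bar d\le C_1\eps\Lambda\,e^{C_1\Gamma}, \label{rigid}
\end{equation}
with $C_1$ independent of $R_0$, $\eps$ and $t$.

We use this estimate through a continuity argument. Suppose that, for each $t$ in an interval starting at $0$, the bound $\bar d\le\eps^{1/3}$ implies
\begin{equation}
\eps\Lambda e^{C_1\Gamma}\le\eps^{1/2}. \label{close}
\end{equation}
Then Eq.~(\ref{rigid}) improves that bound to $\bar d\le C_1\eps^{1/2}$. So $\bar d$ never reaches $\eps^{1/3}$, and Eq.~(\ref{rigid}) holds on the whole interval.

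\section{Dynamics for a weak LHY term}\label{D}
{\bf Survival.} Consider any radial state with the given atom numbers and $E\le-e_0\eps$, where $e_0>0$ is fixed. In this paragraph, constants may depend on $e_0$. Since $H\ge0$, we have $U\le-e_0$. Equation~(\ref{jensen}) gives $c\le P\le M$ and $H\le-\eps U\le C\eps$. Thus $c\le\lambda\le C$, and Eq.~(\ref{stab}) gives $\||\Psi|-Q_\lambda\|_2^2\le C\eps$. Applied at each time, this proves the localization in (IV), because $w\le1-\delta$ implies $E\le\delta E_{\min}$.

As in Eq.~(\ref{lip}), the same state satisfies $\eps U\ge V(\lambda)-C\eps\sqrt H$. Hence
\[
E\ge E_{\min}+H-C\eps\sqrt H\ge E_{\min}-C\eps^2 .
\]
Applying this to a minimizing sequence gives $\theta=1-O(\eps)$.

{\bf Recoil.} In the slow time $\tau=\sqrt\eps\,t$, Eq.~(\ref{virial}) for $X=R^2$ reads
\begin{equation}
I_QX''=4E/\eps+2(M+p)/X. \label{X}
\end{equation}
For $p=0$ its solution is $\bar X=\bar R^2$. Let $R_0$ lie in a compact subset of $(R_*,\infty)$ and let $\tau\le T$, with constants depending on this set and on $T$. Then $\bar X$ is periodic and bounded away from zero. Continuous dependence gives $\|X-\bar X\|_{C^2}\le C\sup|p|$ whenever $\sup|p|$ is small.

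If $\bar d\le\eps^{1/3}$, it follows that $\Lambda,\Gamma\le C$, which is enough for Eq.~(\ref{close}). Equations~(\ref{rigid}) and (\ref{lip}) then give $|p|\le C\eps$, and therefore $\|X-\bar X\|_{C^2}\le C\eps$. This proves Eq.~(\ref{track}) for $R_0>R_*$.

For $\delta\le w\le1-\delta$ and small $\eps$, Eq.~(\ref{w}) keeps $R_0$ in a compact subset of $(R_*,\infty)$ that excludes $R_m$. The turning points of $\bar X$ are then nondegenerate, so $X$ has turning points whose values differ from them by $O(\eps)$. Since $\theta=1-O(\eps)$, this proves (V) and the recoil in (IV).

{\bf Evaporation.} Assume Eq.~(\ref{sharp}), so that $y<0$. By (III) we may also assume $R_0\ge c\sqrt\eps$. With Eq.~(\ref{w}) and $\theta\le1$, these conditions give
\[
c\,\eps^\zeta\le|y|\le C\ln\eps^{-1}.
\]
The radius increases, so $\Lambda\le C(1+|y|+\ln r)$. Using $dt/R^2=dr/(rR\dot R)$ and Eq.~(\ref{speed}), we find for all times
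\begin{equation}
\Gamma\le C\int_1^\infty\left[\frac{1+|y|+\ln r}{\ln r+|y|(r^2-1)}\right]^{1/2}\frac{dr}{r}.
\end{equation}
For $|y|\ge1$ this is bounded by a constant. For $|y|<1$, the ranges $r<2$ and $r>2/|y|$ each contribute at most a constant, and in between the bracket is at most $4$. Thus
\begin{equation}
\Gamma\le C_2\left(1+\max\{0,\ln|y|^{-1}\}\right). \label{Gam}
\end{equation}
We choose $\zeta=\min\{1/4,\,1/(4C_1C_2)\}$, so that $e^{C_1\Gamma}\le C\eps^{-1/4}$.

Let $t_1=\eps^{-3}$. As long as $\bar d\le\eps^{1/3}$, we have $P[\Psi]\le2M/R_0^2$, and Eq.~(\ref{virial}) gives
\[
r^2\le1+C\eps(1+|y|)\,t^2/R_0^4 .
\]
Hence $\Lambda\le C\ln\eps^{-1}$ for $t\le t_1$. Condition (\ref{close}) is met, and so Eqs.~(\ref{boot}) and (\ref{rigid}) hold up to $t_1$.

At $t=t_1$, the interaction energy of $\Psi$ is therefore at least $-C(1+\eps\Lambda)/R^2\ge-C/R^2$. Also, by (I), $R^2\ge c\,\eps|y|t^2/R_0^2$. Equation~(\ref{pc}) now gives
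\begin{equation}
\|J\Psi(t_1)\|_2^2\le I(0)+\frac{CR_0^2}{\eps|y|}\le C\eps^{-5/4}. \label{Bb}
\end{equation}
The left side of Eq.~(\ref{crit}) is then $O(\eps^{9/16})$. The cloud evaporates, which completes the proof of (IV).

{\bf Radius at all times.} Finally, fix $R_0<R_*$ and let the constants depend on it. Then $\Gamma\le C$ and $X,\bar X\ge c(1+\tau^2)$. For $t\le t_1$, Eqs.~(\ref{lip}) and (\ref{rigid}) give $|p|\le C\eps\ln(2+\tau)$. For $t\ge t_1$, we use Eq.~(\ref{decay}) with $B^2\le C/\eps$ from Eq.~(\ref{Bb}), and obtain $|p|/X\le C/\tau^2$. Altogether, $\int_0^\infty|p|X^{-1}d\tau\le C\eps$.

The difference $\Delta=X-\bar X$ starts from rest at zero and satisfies
\[
I_Q\Delta''=\frac{2p}{X}-\frac{2M\Delta}{X\bar X}.
\]
Because $|\Delta|\le\tau\sup_{[0,\tau]}|\Delta'|$ and $\tau/(1+\tau^2)^2$ is integrable, Gronwall's inequality gives $|\Delta'|\le C\eps$. Thus $|\Delta|/\bar X\le C\eps$ for all $\tau$, which is Eq.~(\ref{track}).

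\end{document}
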